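\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cmid}{\,|\,}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}
\newtheorem{run}{Example}
\renewcommand{\therun}{R\arabic{run}}

\title{Specifying Bivariate Survival Models\\ by their Margins and Cross-Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cross-ratio of Clayton and Oakes is a standard measure of time-varying
dependence between two failure times. Models for it are specified separately
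from models for the marginal hazards. Outside a few special families, however,
it has not been known whether any joint distribution has the specified margins
and cross-ratio, or whether several might.

We show that every bivariate distribution with a density is determined by its
margins and its cross-ratio, with no regularity conditions. Conversely, any two
marginal densities and any positive continuous function are the margins and
cross-ratio of a joint density. If we allow mass on the curve where the survival
function reaches zero, existence extends to every locally integrable function,
and to the cross-ratio of every positive density. The margins and the
cross-ratio are therefore variation independent.

The construction gives a method of simulation, and a smooth and regular
likelihood for censored data. We also extend it to pairs of event histories, to
more than two failure times, and to dependent competing risks.
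\end{abstract}

\section{Introduction}

Studies of twins, of paired organs, or of two events in the life of one person
yield pairs of dependent failure times. Usually each margin is described by a
hazard regression, and it is natural to describe the dependence by a ratio of
hazards as well. Whenever pieces of a distribution are modelled separately in
this way, we need to know that they can be put together, and that there is only
one way to do so. Otherwise there is no likelihood, there is nothing to simulate
from, and the model may be empty.

\begin{exm} \label{exm:clayton}
Let $(T_1,T_2)$ have survival function $S(s,t) = P(T_1>s, T_2>t)$, with margins
$S_1$ and $S_2$. The \emph{cross-ratio} \citep{clayton78, oakes89} is the hazard
of $T_1$ at time $s$ given $T_2=t$, divided by its hazard given $T_2>t$:
\begin{align}
\theta(s,t) = \frac{S \cdot \partial_s\partial_t S}{\partial_s S \cdot \partial_t S}. \label{eqn:cr}
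\end{align}
Independence corresponds to $\theta \equiv 1$. For any other constant
$\theta \geq 0$, equation (\ref{eqn:cr}) is solved by Clayton's distribution
\begin{align}
S(s,t) = \max\left\{S_1(s)^{1-\theta} + S_2(t)^{1-\theta} - 1, \; 0\right\}^{1/(1-\theta)}. \label{eqn:clayton}
\end{align}
Suppose instead that $\theta$ varies with $s$ and $t$, perhaps because early
onset of a disease is more heritable than late onset. Then (\ref{eqn:cr}) is a
nonlinear hyperbolic equation, with the margins as data on the axes. It is not
clear that it has a solution on the whole quadrant, that a solution is a
survival function, or that it is unique.
\end{exm}

\subsection{Contribution of this Paper}

We settle these questions. Theorem \ref{thm:main} shows that at most one
distribution has given marginal densities and a given cross-ratio, whatever that
function may be. It also shows that such a distribution exists under a weak
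integrability condition which does not involve the margins. Every continuous
function on $(0,\infty)^2$ satisfies the condition, however it behaves near the
axes or at infinity. Example \ref{exm:none} shows that some condition is needed.

We will return several times to the following regression model.

\begin{run} \label{run:1}
Given covariates $x$, take proportional hazards models for the margins and a
proportional cross-ratio model \citep{hu19} for the dependence:
\begin{align*}
h_i(t \cmid x) &= h_{0i}(t) \exp(\beta_i^T x), \qquad i=1,2,\\
\log \theta(s,t \cmid x) &= \gamma_0 + \gamma_1 s + \gamma_2 t + \gamma_3 st + \gamma_x^T x.
\end{align*}
Our results show that every choice of baseline distributions and coefficients
defines exactly one joint density. They also show how to simulate from it and
how to fit it by maximum likelihood.
\end{run}

\subsection{Existing Work} \label{sec:existing}

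\citet{clayton78} solved (\ref{eqn:cr}) for constant $\theta$, and
\citet{oakes89} showed that cross-ratios which are functions of $S$ itself
correspond to Archimedean distributions. The closest result to ours is that of
\citet{nan06}, who treat piecewise constant cross-ratios by joining up Clayton
distributions. \citet{hu11} and \citet{hu19} allow $\theta$ to be a smooth
function of time and covariates, and estimate it by a pseudo-partial likelihood
that avoids the joint distribution. Nonparametric estimators are given by
\citet{abrams20} and \citet{sercik26}. We know of no earlier existence or
uniqueness theorem for a general cross-ratio.

The representations of \citet{dabrowska88} and \citet{prentice92} recover $S$
from its margins and a further bivariate measure. That measure cannot be chosen
freely once the margins are fixed, and the associated estimators may have
negative mass. Copulas \citep{sklar59} and odds ratios \citep{osius04} can be
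chosen separately from the margins. However, a copula is itself a constrained
function and is defined on the scale of quantiles, while to recover a
distribution from its odds ratio we need that function over the whole quadrant,
including times beyond the end of follow-up.

For bounded $\theta$, Picard iteration solves (\ref{eqn:cr}) near the origin.
There are two obstacles to a general result. First, cross-ratios are often
unbounded; that of the positive stable frailty model is infinite at the origin
\citep{oakes89}. Second, if $\theta<1$ then $S$ may reach zero along a curve that
is not known in advance, as it does in (\ref{eqn:clayton}), and there the
equation degenerates.

Section \ref{sec:param} gives definitions and assumptions. Section
\ref{sec:main} states the main result and proves uniqueness, and Section
\ref{sec:sim} proves existence by way of a sampling algorithm. Section
\ref{sec:fit} concerns the likelihood for censored data. Sections
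\ref{sec:hist} and \ref{sec:comp} give the extensions to event histories and
competing risks, and Section \ref{sec:con} discusses what remains to be done.

\section{The Cross-Ratio Parameterization} \label{sec:param}

All functions are Borel measurable, and `almost every' refers to Lebesgue
measure. Let $P$ be the distribution of $(T_1,T_2) \in (0,\infty)^2$. We always
assume that the margins have densities $f_i$, and write $F_i = 1-S_i$ for their
distribution functions and $h_i = f_i/S_i$ for their hazards. In particular $S$
is continuous. Using regular conditional distributions, define
\begin{align*}
a(s,t) &= f_1(s) \, P(T_2>t \cmid T_1=s), & b(s,t) &= f_2(t) \, P(T_1>s \cmid T_2=t).
\end{align*}
These are versions of $-\partial_s S$ and $-\partial_t S$, because for all $s,t \geq 0$
\begin{align}
S(s,t) = \int_s^\infty a(x,t) \, dx = \int_t^\infty b(s,y) \, dy. \label{eqn:Sab}
\end{align}
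On the set $D = \{S>0\}$ we have the conditional hazards $\lambda_1 = a/S$ and
$\lambda_2 = b/S$. A \emph{window} of $P$ is a rectangle
$R = [0,\sigma] \times [0,\tau]$ with $S(\sigma,\tau)>0$. The windows with
rational corners cover $D$, and on a window $\lambda_i \leq f_i/S(\sigma,\tau)$.

\begin{dfn}
Let $\theta : (0,\infty)^2 \to [0,\infty)$. We say that $P$ \emph{has
cross-ratio $\theta$ on a window $R$} if its restriction to $R$ has the density
\begin{align*}
f = \theta ab/S = \theta \lambda_1 \lambda_2 S.
\end{align*}
We say that $P$ \emph{has cross-ratio $\theta$} if this is so on every window.
\end{dfn}

Every distribution with a joint density $f$ has a cross-ratio. Indeed, in that
case $a(s,t) = \int_t^\infty f(s,y)\,dy$, so $f=0$ almost everywhere on
$\{a=0\}$, and similarly on $\{b=0\}$. We may therefore take $\theta = fS/(ab)$
where $ab>0$, as in (\ref{eqn:cr}), and any value elsewhere. The definition also
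allows $P$ to put mass on the curve where $S$ reaches zero.

\begin{lem} \label{lem:haz}
Suppose that $P$ has cross-ratio $\theta$ on the window
$R = [0,\sigma]\times[0,\tau]$. Then $g = (\theta-1)\lambda_1\lambda_2$ is
integrable on $R$, and for almost every $s \leq \sigma$ and all $t \leq \tau$
\begin{align}
a(s,t) &= f_1(s) - \int_0^t f(s,y)\,dy, & \lambda_1(s,t) &= h_1(s) - \int_0^t g(s,y)\,dy. \label{eqn:haz}
\end{align}
The same holds for $b$ and $\lambda_2$, with the coordinates exchanged.
\end{lem}

\begin{proof}
With $m = S(\sigma,\tau)$ we have $|g| \leq f/m + f_1f_2/m^2$ on $R$. For each
$t$, the two sides of the first identity have the same integral over every Borel
subset of $[0,\sigma]$. So for almost every $s$ it holds at $t=\tau$ and at all
rational $t$, and hence at all $t$ by right-continuity. By (\ref{eqn:Sab}),
$S(s,\cdot)$ is absolutely continuous with derivative $-b$. Thus $a/S$ is
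absolutely continuous in $t$, with derivative $-f/S + ab/S^2 = -g$.
\end{proof}

\subsection{Assumptions}

We will use two conditions. Neither refers to the margins, and neither is needed
for uniqueness.

\begin{enumerate}[{A}1.]
\item \label{ass:int} There are strictly positive functions $\alpha$ and $\beta$ such that
$\iint \theta(s,t)\,\alpha(s)\,\beta(t)\,ds\,dt < \infty$.
\item \label{ass:pos} The function $\theta$ is bounded away from zero on each compact subset of $(0,\infty)^2$.
\end{enumerate}

\begin{prop} \label{prop:adm}
Assumption A\ref{ass:int} holds if $\theta$ is locally integrable on
$(0,\infty)^2$. It also holds if $\theta$ is the cross-ratio of a distribution
whose density is positive almost everywhere on $(0,\infty)^2$.
\end{prop}

\begin{proof}
It suffices to find increasing sequences of sets $U_j$ and $V_j$, each covering
almost all of $(0,\infty)$, such that $I_j = \iint_{U_j \times V_j}\theta$ is
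finite. For then we may set $\alpha$ on $U_j \setminus U_{j-1}$, and $\beta$ on
$V_j \setminus V_{j-1}$, equal to $2^{-j}/(1+I_j)$; the integral in
A\ref{ass:int} is at most $\sum_j 2^{-j} I_j/(1+I_j)$.

In the first case take $U_j = V_j = [1/j,j]$. In the second, $a(\cdot,j)$ and
$b(j,\cdot)$ are positive almost everywhere. Choose $c_j>0$ so that each of them
is at least $c_j$ on $(0,j]$, except on a set of measure at most $2^{-j}$. Let
\begin{align*}
U_j &= \{s \leq j : a(s,i) \geq c_i \text{ for all } i \geq j\}, &
V_j &= \{t \leq j : b(i,t) \geq c_i \text{ for all } i \geq j\}.
\end{align*}
These sets increase, and each omits at most measure $2^{1-j}$ from $(0,j]$.
Since $a$ decreases in $t$ and $b$ decreases in $s$, we have
$\theta \leq f/c_j^2$ almost everywhere on $U_j \times V_j$.
\end{proof}

In particular, every positive continuous $\theta$ satisfies both assumptions.

\section{Main Result} \label{sec:main}

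\begin{thm} \label{thm:main}
Let $f_1$ and $f_2$ be any probability densities on $(0,\infty)$, and let
$\theta : (0,\infty)^2 \to [0,\infty)$.
\begin{enumerate}[(i)]
\item At most one distribution has margins $f_1,f_2$ and cross-ratio $\theta$.
\item If A\ref{ass:int} holds, then such a distribution exists.
\item If A\ref{ass:pos} holds, then any such distribution has a joint density.
If $\theta \geq 1$, then also $S(s,t) \geq S_1(s)S_2(t)$ for all $s,t$.
\end{enumerate}
\end{thm}

So the three pieces $(f_1,f_2,\theta)$ determine the distribution, and within the
class given by A\ref{ass:int} they are variation independent. For instance, the
cross-ratio of any positive density can be combined with any other pair of
margins. We prove (i) and (iii) here, and (ii) in Section \ref{sec:sim}.

\subsection{Uniqueness and Stability}

By Lemma \ref{lem:haz}, the hazards satisfy
\begin{align*}
\partial_t \lambda_1 = \partial_s \lambda_2 = -(\theta-1)\lambda_1\lambda_2.
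\end{align*}
When we compare two solutions in $L^1$, large values of $\theta$ appear with a
favourable sign, so only the bound $\theta-1 \geq -1$ is needed. Sign arguments
of this kind are familiar for two-velocity kinetic equations
\citep[e.g.][]{kurtz73}.

\begin{prop} \label{prop:stab}
Let $P$ and $\tilde P$ have cross-ratios $\theta$ and $\tilde\theta$ on a common
window $R = [0,\sigma]\times[0,\tau]$. Put
$m = \min\{S(\sigma,\tau), \tilde S(\sigma,\tau)\}$ and
\begin{align*}
\varepsilon = \int_0^\sigma |h_1 - \tilde h_1| + \int_0^\tau |h_2 - \tilde h_2|
 + 2\iint_R |\theta - \tilde\theta| \, \tilde\lambda_1 \tilde\lambda_2.
\end{align*}
Then, with $K = e^{4/m}$,
\begin{align}
\int_0^\sigma |\lambda_1 - \tilde\lambda_1|(s,\tau)\,ds + \int_0^\tau |\lambda_2 - \tilde\lambda_2|(\sigma,t)\,dt &\leq K\varepsilon, \label{eqn:stab1}\\
|\log S(\sigma,\tau) - \log \tilde S(\sigma,\tau)| &\leq K\varepsilon. \label{eqn:stab2}
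\end{align}
If $\theta \geq 1$ on $R$ then we may take $K=1$.
\end{prop}

\begin{proof}
Write $p = \lambda_1 - \tilde\lambda_1$ and $q = \lambda_2 - \tilde\lambda_2$, and let
\begin{align*}
\xi &= \sgn p + \sgn q, & \Delta &= \lambda_1\lambda_2 - \tilde\lambda_1\tilde\lambda_2 = \lambda_2 p + \tilde\lambda_1 q.
\end{align*}
If $pq<0$ then $\xi=0$, and otherwise $\xi$ and $\Delta$ cannot have opposite
signs. Hence
\begin{align*}
0 \leq \xi\Delta \leq 2(\lambda_2|p| + \tilde\lambda_1|q|).
\end{align*}
By Lemma \ref{lem:haz}, $p$ is absolutely continuous on almost every vertical
line and $q$ on almost every horizontal line, and
$\partial_t p = \partial_s q = -(\theta-1)\Delta - (\theta-\tilde\theta)\tilde\lambda_1\tilde\lambda_2$.
Set $\kappa=0$ if $\theta \geq 1$ on $R$, and $\kappa=1$ otherwise, so that
$1-\theta \leq \kappa$. Almost everywhere on $R$,
\begin{align*}
\partial_t|p| + \partial_s|q| &= (1-\theta)\,\xi\Delta - \xi(\theta-\tilde\theta)\tilde\lambda_1\tilde\lambda_2\\
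&\leq \frac{2\kappa}{m}\left\{f_2(t)|p| + \tilde f_1(s)|q|\right\} + 2|\theta-\tilde\theta|\tilde\lambda_1\tilde\lambda_2.
\end{align*}
The weight $w(s,t) = \exp[-2\kappa\{\tilde F_1(s) + F_2(t)\}/m]$ lies between
$e^{-4\kappa/m}$ and $1$, and it absorbs the first term:
\begin{align*}
\partial_t(w|p|) + \partial_s(w|q|) \leq 2|\theta-\tilde\theta|\tilde\lambda_1\tilde\lambda_2.
\end{align*}
Both terms on the left are integrable by Lemma \ref{lem:haz}, and integrating
over $R$ gives (\ref{eqn:stab1}). Finally, (\ref{eqn:Sab}) implies that
\begin{align}
-\log S(\sigma,\tau) = \int_0^\tau h_2(t)\,dt + \int_0^\sigma \lambda_1(s,\tau)\,ds
 = \int_0^\sigma h_1(s)\,ds + \int_0^\tau \lambda_2(\sigma,t)\,dt. \label{eqn:logS}
\end{align}
Averaging these two expressions, and doing the same for $\tilde S$, bounds the
left side of (\ref{eqn:stab2}) by $(K+1)\varepsilon/2$.
\end{proof}

It follows that the distribution on a window depends only upon the parameters on
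that window. We therefore need assume nothing about times after the end of a
study.

\begin{cor} \label{cor:local}
Let $P$ have cross-ratio $\theta$ on its window $R = [0,\sigma]\times[0,\tau]$.
Suppose that $\tilde P$ has the same marginal densities as $P$ on $[0,\sigma]$
and $[0,\tau]$, and has cross-ratio $\theta$ on each of its own windows
contained in $R$. Then $\tilde S = S$ on $R$.
\end{cor}

\begin{proof}
By (\ref{eqn:stab2}), $\tilde S = S$ at each point of $R$ where $\tilde S>0$. So
on the connected set $R$, the continuous function $\tilde S$ takes values in
$\{0\} \cup [S(\sigma,\tau),1]$. It equals one at the origin, and hence is never
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
By Corollary \ref{cor:local}, two survival functions with the same margins and
cross-ratio agree wherever either is positive. This proves (i).

For the first claim in (iii) it is enough to show that $P(D)=1$. Let
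$t^*(s) = \inf\{t : S(s,t)=0\}$, which is positive whenever $S_1(s)>0$. Then
\begin{align*}
P(D^c) = P\{T_2 \geq t^*(T_1)\} = \int_{\{S_1>0\}} \, \lim_{t \uparrow t^*(s)} a(s,t) \, ds.
\end{align*}
If $t^* = t^*(s)$ is infinite then the limit is zero, because $T_2$ is finite.
Otherwise A\ref{ass:pos} gives $c>0$ such that $\theta(s,\cdot) \geq c$ on
$[t^*/2,t^*]$. For almost every $s$, Lemma \ref{lem:haz} shows that $aS^{-c}$ is
locally absolutely continuous on $[t^*/2,t^*)$, with
\begin{align*}
\partial_t (aS^{-c}) = (c-\theta)\,\lambda_2\, aS^{-c} \leq 0.
\end{align*}
So $a$ is at most a multiple of $S^c$ there, and again the limit is zero.

If $\theta \geq 1$ then $\lambda_1 \leq h_1$ by (\ref{eqn:haz}), and so
$S \geq S_1S_2$ on $D$ by (\ref{eqn:logS}). If $S_1(s)S_2(t)>0$, then on
$[0,s]\times[0,t]$ the function $S$ takes values in
$\{0\}\cup[S_1(s)S_2(t),1]$. As before it cannot vanish, so $(s,t) \in D$.
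\end{proof}

\subsection{The Role of the Assumptions}

Taking $\theta \equiv 0$ in (\ref{eqn:clayton}) gives the lower Fr\'echet bound,
which has no density; so A\ref{ass:pos} cannot be omitted from (iii). The next
example shows that A\ref{ass:int} cannot be omitted from (ii), even if
$\theta^r$ is locally integrable for every $0<r<1$.

\begin{exm} \label{exm:none}
Take unit exponential margins. Let $\theta = 1$ when $s+t \leq 1$, and
$\theta = 1 + (s+t-1)^{-1}$ otherwise. Suppose that a distribution has these
parameters; by (iii), $[0,2]^2$ is one of its windows. Since $g=0$ below the
line $s+t=1$, Lemma \ref{lem:haz} gives
\begin{align*}
\lambda_1(s,1+z-s) \to 1 \qquad \text{and} \qquad \lambda_2(1+z-t,t) \to 1 \qquad \text{as } z \downarrow 0,
\end{align*}
for almost all $s,t \in (0,1)$. Hence for all small $z>0$, both hazards exceed
$1/2$ at $(s,1+z-s)$ for a set of $s$ of measure at least $1/2$. The integral of
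$g$ along this line is then at least $1/(8z)$. So $g$ is not integrable, which
contradicts the same lemma.
\end{exm}

\section{Constructing and Sampling from the Distribution} \label{sec:sim}

We first reduce to the case of uniform margins. We then show that the
cross-ratio is preserved under weak limits, and finally construct a suitable
sequence of approximations.

\subsection{Uniform Margins} \label{sec:unif}

Let $Q_i$ be the quantile function of $F_i$, and put
$\theta^*(x,y) = \theta(Q_1(x),Q_2(y))$ on $(0,1)^2$. Suppose that
$(X,Y) \sim P^*$ has uniform margins and cross-ratio $\theta^*$, and let
$(T_1,T_2) = (Q_1(X),Q_2(Y))$. This pair has margins $f_1,f_2$. Moreover
$X = F_1(T_1)$, and $T_1>s$ if and only if $X>F_1(s)$; similarly for $T_2$. So,
writing $x = F_1(s)$ and $y = F_2(t)$, we have
\begin{align*}
S(s,t) &= S^*(x,y), & a(s,t) &= f_1(s)\,a^*(x,y), & b(s,t) &= f_2(t)\,b^*(x,y).
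\end{align*}
Also $Q_i(F_i(s)) = s$ for almost every $s$ with $f_i(s)>0$. Substituting for
$x$ and $y$ therefore turns the density $\theta^* a^* b^*/S^*$ on $\{S^*>0\}$
into $\theta ab/S$ on $D$, and so $(T_1,T_2)$ has cross-ratio $\theta$.

Under A\ref{ass:int}, the sets
\begin{align}
U_j &= \{x : f_1(Q_1(x)) \leq j\alpha(Q_1(x))\}, & V_j &= \{y : f_2(Q_2(y)) \leq j\beta(Q_2(y))\} \label{eqn:UV}
\end{align}
increase to $(0,1)$, and
$\iint_{U_j\times V_j}\theta^* \leq j^2 \iint \theta\alpha\beta < \infty$. In the
next two subsections all margins are uniform, and we drop the stars.

\subsection{Passing to the Limit}

Equation (\ref{eqn:cr}) is nonlinear in the derivatives of $S$, so it might seem
unlikely to survive a weak limit. It does so because the product $ab$ is the
density of an event for two independent pairs. This identity underlies the
concordance interpretation of $\theta$ in \citet{oakes89}; the resulting
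continuity is a simple case of compensated compactness \citep{tartar79}.

\begin{lem} \label{lem:limit}
Let $U_j$ and $V_j$ increase to $(0,1)$, and let $\theta$ be integrable on each
$U_j \times V_j$. Let $P_n$ have uniform margins and converge weakly to $P$.
Suppose that, for each window $R$ of $P$ and each $j$, the restriction of $P_n$
to $R$ has a density $p_n$ for all large $n$, and that
\begin{align}
\iint_{R \cap (U_j \times V_j)} \left| p_n - \theta a_n b_n/S_n \right| \longrightarrow 0. \label{eqn:approx}
\end{align}
Then $P$ has uniform margins and cross-ratio $\theta$.
\end{lem}

\begin{proof}
The margins of $P$ are clearly uniform. The survival functions are 1-Lipschitz
in each argument, so $S_n \to S$ uniformly. Also
$P_n(A \times B) \to P(A \times B)$ for all Borel sets $A$ and $B$. Indeed this
holds for finite unions of intervals, and changing $A$ or $B$ on a set of
measure $\delta$ changes each of these probabilities by at most $\delta$.

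Next, let $(X,Y)$ and $(X',Y')$ be independent with distribution $P$.
Conditioning on $X$ and $Y'$ shows that, for bounded $\varphi$,
\begin{align*}
\iint \varphi \, ab = \E\left[\varphi(X,Y') \, \Ind\{X<X', \; Y'<Y\}\right].
\end{align*}
The same is true for each $P_n$. If $\varphi$ is continuous, the function inside
the expectation is discontinuous only where $X=X'$ or $Y=Y'$, which is a null
set for $P \otimes P$. Since $P_n \otimes P_n$ converges weakly to
$P \otimes P$, we obtain
\begin{align}
\iint \varphi \, a_n b_n \longrightarrow \iint \varphi \, ab. \label{eqn:weak}
\end{align}
All the products $a_nb_n$ and $ab$ lie in $[0,1]$, so (\ref{eqn:weak}) extends
to every integrable $\varphi$.

Now let $A \times B \subseteq R \cap (U_j \times V_j)$. On $R$ we have
$1/S_n \to 1/S$ uniformly. Using (\ref{eqn:approx}), and (\ref{eqn:weak}) with
$\varphi = \Ind_{A \times B}\,\theta/S$, we find that
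\begin{align*}
P(A \times B) = \lim_{n} \iint_{A \times B} \theta a_n b_n/S_n = \iint_{A \times B} \theta ab/S.
\end{align*}
Two finite measures on a product set that agree on measurable rectangles are
equal. So $P$ has density $\theta ab/S$ on $R \cap (U_j \times V_j)$, and we let
$j \to \infty$.
\end{proof}

\subsection{A Recursion on a Grid}

Divide the unit square into $n^2$ equal cells, indexed by $0 \leq i,j < n$, and
let $\theta_{ij}$ be the average of $\min(\theta,n)$ over cell $(i,j)$. We will
compute the probability $m_{ij}$ of each cell, and the value $G_{ij}$ of the
survival function at $(i/n,j/n)$. Start from $G_{i0} = 1-i/n$ and
$G_{0j} = 1-j/n$, and write
\begin{align*}
A_{ij} &= G_{ij} - G_{i+1,j}, & B_{ij} &= G_{ij} - G_{i,j+1}.
\end{align*}
Visit the cells in lexicographic order, and do the following for each.
\begin{enumerate}
\item Let $m_{ij}$ be the point of the interval
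$[\max(0, A_{ij}+B_{ij}-G_{ij}), \, \min(A_{ij},B_{ij})]$ that is closest to
$\theta_{ij}A_{ij}B_{ij}/G_{ij}$, where $0/0=0$.
\item Set $G_{i+1,j+1} = G_{ij} - A_{ij} - B_{ij} + m_{ij}$.
\end{enumerate}
Each step fills in a $2 \times 2$ table for the pairs still at risk, whose margins
are known from earlier steps. These are the tables that define continuation odds
ratios \citep{douglas90} and the estimator of \citet{dabrowska88}. Let $P_n$
spread the mass $m_{ij}$ uniformly over cell $(i,j)$.

\begin{prop} \label{prop:grid}
Each $P_n$ is a probability distribution with uniform margins. If $\theta$ is
bounded on $(0,r]^2$ for each $r<1$, then $P_n$ converges weakly to a
distribution with uniform margins and cross-ratio $\theta$.
\end{prop}

\begin{proof}
We claim that all the $G_{ij}$, $A_{ij}$ and $B_{ij}$ are nonnegative. If this is
so for those already computed when we reach cell $(i,j)$, then
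$A_{ij}, B_{ij} \leq G_{ij}$, so the interval in step 1 is not empty. The choice
of $m_{ij}$ then gives $G_{i+1,j+1} \geq 0$ and
\begin{align*}
A_{i,j+1} &= A_{ij} - m_{ij} \in [0,A_{ij}], & B_{i+1,j} &= B_{ij} - m_{ij} \in [0,B_{ij}].
\end{align*}
This proves the claim, and shows that $A_{ij},B_{ij} \leq 1/n$. Since
$0 \leq G_{in} \leq G_{0n} = 0$ for all $i$, we have $A_{in}=0$, and so
$\sum_j m_{ij} = A_{i0} = 1/n$. Similarly $\sum_i m_{ij} = 1/n$. Thus $P_n$ has
uniform margins, and summing the same identities gives $S_n(i/n,j/n) = G_{ij}$.

Let $P$ be the weak limit of a subsequence, and $R$ a window of $P$. There are
constants $c>0$ and $M$ such that, for large $n$ in the subsequence,
$S_n \geq c$ on $R$, and $G_{ij} \geq c$ and $\theta \leq M$ for each cell that
meets $R$. Once $n \geq \max(M,2)/c$, these cells have
\begin{align*}
A_{ij}+B_{ij} \leq G_{ij} \qquad \text{and} \qquad \theta_{ij}A_{ij}B_{ij}/G_{ij} \leq \min(A_{ij},B_{ij}).
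\end{align*}
The density on such a cell is therefore
$p_n = \theta_{ij}(nA_{ij})(nB_{ij})/G_{ij}$. Within the cell, $a_n$ and $b_n$
differ from $nA_{ij}$ and $nB_{ij}$ by at most $nm_{ij} \leq M/(cn)$, and $S_n$
differs from $G_{ij}$ by at most $2/n$. Hence
\begin{align*}
p_n = \theta_{ij}\,a_nb_n/S_n + O(1/n)
\end{align*}
uniformly on $R$. The cell averages converge to $\theta$ in $L^1(R)$, so Lemma
\ref{lem:limit} applies with $U_j = V_j = (0,1-1/j)$, and $P$ has cross-ratio
$\theta$. By Theorem \ref{thm:main}(i) all subsequential limits are equal. The
sequence is tight, so it converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Section \ref{sec:unif} we may take the margins to be uniform, with $\theta$
integrable on the sets $U_j \times V_j$ in (\ref{eqn:UV}). Proposition
\ref{prop:grid} gives a distribution $P^{(M)}$ with cross-ratio
$\min(\theta,M)$, for each integer $M$. Let $P$ be the weak limit of a
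subsequence, and $R$ a window of $P$. Along the subsequence the survival
functions are eventually at least some $c>0$ on $R$, so the integral in
(\ref{eqn:approx}) is at most
\begin{align*}
\frac{1}{c} \iint_{U_j \times V_j} \max(\theta-M,0),
\end{align*}
which tends to zero. By Lemma \ref{lem:limit}, $P$ has cross-ratio $\theta$.
\end{proof}

\begin{rmk} \label{rmk:meas}
By uniqueness, the whole sequence $P^{(M)}$ converges. So the distribution is
obtained from the grid probabilities by two sequential limits and a quantile
transformation. If $f_1$, $f_2$ and $\theta$ are jointly measurable in their
arguments and some further variable, it follows that the distribution is a
probability kernel in that variable.
\end{rmk}

\begin{run}
In Example \ref{run:1} the cross-ratio is positive and continuous, so Theorem
\ref{thm:main} gives a unique joint density for each value of the covariates and
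parameters. It is also bounded on bounded sets, so Proposition \ref{prop:grid}
applies. To simulate, we compute the $m_{ij}$ in $O(n^2)$ steps, draw a cell and
a uniform point within it, and apply the two quantile functions. The marginal
proportional hazards models hold exactly for every $n$, and the joint
distribution converges to the specified one as the grid is refined.
\end{run}

\section{Fitting Methods} \label{sec:fit}

Suppose that follow-up ends at time $\tau$, and let $R = [0,\tau]^2$. Write
$\eta = (\log h_1, \log h_2, \log\theta)$. We take this to lie in the Banach
space $\B$ of triples of bounded functions on $[0,\tau]$, $[0,\tau]$ and $R$,
with the supremum norm. Extending each function by zero, Theorem \ref{thm:main}
gives a distribution $P_\eta$. Let $\Omega$ be the set of $\eta$ for which $R$ is
a window of $P_\eta$; it includes every $\eta$ with $\theta \geq 1$. By Corollary
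\ref{cor:local}, the choice of extension does not matter for $\eta \in \Omega$.

Let $C = (C_1,C_2) \in R$ be censoring times, independent of $(T_1,T_2)$. We
observe $y_i = \min(T_i,C_i)$ and $\delta_i = \Ind\{T_i \leq C_i\}$. An
observation contributes $f$, $a$, $b$ or $S$ to the likelihood, so the
log-likelihood is
\begin{align}
\ell_\eta = \log S + \delta_1 \log\lambda_1 + \delta_2 \log\lambda_2 + \delta_1\delta_2 \log\theta, \label{eqn:lik}
\end{align}
evaluated at $(y_1,y_2)$. For $v \in \B$, let $\|v\|_2$ be the sum of the $L^2$
norms of its components.

\begin{thm} \label{thm:smooth}
The set $\Omega$ is open, and there is a version of $\eta \mapsto \ell_\eta$ that
is infinitely Fr\'echet differentiable as a map from $\Omega$ to the bounded
functions of $(y,\delta)$. If $P\{C = (\tau,\tau)\}>0$, then for each
$\eta \in \Omega$ there is a $c>0$ such that the score in direction $v$ satisfies
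\begin{align*}
\E_\eta \left[ (D\ell_\eta \, v)^2 \right] \geq c\,\|v\|_2^2, && \text{for all } v \in \B.
\end{align*}
\end{thm}

In other words, the parameterization is smooth and regular. The proof is in
Appendix \ref{sec:smooth_pf}.

For regression, fix $e_1,\ldots,e_q \in \B$ that are linearly independent in
$L^2$. Let $Z$ be a bounded $q \times p$ matrix of covariates with $\E Z^TZ$
nonsingular, and suppose that, given $Z$, the failure times have distribution
$P_\eta$ with $\eta = \sum_k (Z\psi)_k e_k$. Example \ref{run:1} is of this form if
the log baseline hazards are expanded in a fixed spline basis.

\begin{cor}
Suppose that, at the true value $\psi_0$, we have $\eta \in \Omega$ throughout the
support of $Z$. Suppose also that $C$ is independent of $(T_1,T_2)$ given $Z$,
and that $P\{C = (\tau,\tau) \cmid Z\}>0$ almost surely. Then the Fisher
information $I(\psi_0)$ is nonsingular. Given $n$ independent observations, the
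likelihood equations have, with probability tending to one, a root $\hat\psi$
such that
\begin{align*}
\sqrt{n}\,(\hat\psi - \psi_0) \stackrel{d}{\longrightarrow} N(0, I(\psi_0)^{-1}).
\end{align*}
\end{cor}

\begin{proof}
For $\psi$ near $\psi_0$, the vectors $Z\psi$ lie in a compact set that is mapped
into $\Omega$. By Theorem \ref{thm:smooth}, the log-likelihood and its first
three derivatives in $\psi$ are therefore uniformly bounded. If $u \neq 0$ then
$Zu \neq 0$ with positive probability, so the same theorem gives
$u^T I(\psi_0) u > 0$. These facts imply Cram\'er's conditions, under which the
conclusion is standard \citep[Chapter 6, Theorem 5.1]{lehmann98}.
\end{proof}

\section{Event Histories} \label{sec:hist}

Because Theorem \ref{thm:main} accepts arbitrary marginal densities, its output
can be used as input to a further application. Let $X = (X_1,\ldots,X_k)$ and
$Y = (Y_1,\ldots,Y_l)$ be vectors of positive times, such as the successive
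recurrences of a disease in each of two twins. Write
$X_{<i} = (X_1,\ldots,X_{i-1})$, and similarly for $Y$. We enlarge the joint
distribution one step at a time, using the distribution of the past, two
conditional margins and a conditional association. This recursive device is that
of vines \citep{bedford02} and of \citet[Corollary 6.1]{evans24}.

\begin{cor} \label{cor:hist}
Prescribe any density for $X$ and any density for $Y$. For each $i \leq k$ and
$j \leq l$, let $\theta_{ij}(s,t \cmid x_{<i},y_{<j})$ satisfy A\ref{ass:int} and
A\ref{ass:pos} for every value of $(x_{<i},y_{<j})$. Then there is exactly one
joint distribution with these margins under which, for all $i$ and $j$, the pair
$(X_i,Y_j)$ almost surely has cross-ratio $\theta_{ij}$ given $(X_{<i},Y_{<j})$.
This distribution has a density.
\end{cor}

\begin{proof}
We construct the distribution $P_{ij}$ of $(X_1,\ldots,X_i,Y_1,\ldots,Y_j)$ by
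induction on $i+j$. The distributions $P_{i0}$ and $P_{0j}$ are prescribed.
Suppose that $P_{i,j-1}$ and $P_{i-1,j}$ are uniquely determined, have densities,
and share the margin $P_{i-1,j-1}$. They provide conditional densities for $X_i$
and for $Y_j$ given $(X_{<i},Y_{<j})$. By Theorem \ref{thm:main} there is exactly
one distribution with these margins and cross-ratio $\theta_{ij}$, and it has a
density. By Remark \ref{rmk:meas} it is a kernel, and combining it with
$P_{i-1,j-1}$ gives $P_{ij}$. This has a density, and has $P_{i,j-1}$ and
$P_{i-1,j}$ as margins.
\end{proof}

Taking $X = (T_1,\ldots,T_{j-1})$ and $Y = T_j$ for $j = 2,\ldots,d$ gives a
variation independent specification for $d$ failure times. It consists of the
$d$ univariate margins and, for each $i<j$, the cross-ratio of $(T_i,T_j)$ given
$T_{<i}$.

\section{Competing Risks} \label{sec:comp}

With competing risks we observe only $\min(T_1,T_2)$ and which of the two times
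attains it. The data then identify the cause-specific hazards $\lambda_1(s,s)$
and $\lambda_2(t,t)$, and not the margins. \citet{tsiatis75} showed that these
are always compatible with independence, and \citet{zheng95} that a known copula
identifies the margins. A time-varying cross-ratio has both properties.

\begin{thm} \label{thm:comp}
Let $c_1,c_2$ be bounded nonnegative functions on $[0,\tau]$, and $\theta$ a
bounded nonnegative function on $R = [0,\tau]^2$. There is a distribution that
has $R$ as a window, has cross-ratio $\theta$ on $R$, and has cause-specific
hazards $c_1,c_2$ almost everywhere on $[0,\tau]$. Its survival function on $R$
is unique.
\end{thm}

The proof is in Appendix \ref{sec:comp_pf}. The result makes $\theta$ suitable for
a sensitivity analysis of dependent censoring: no bounded choice can be
contradicted by the data, and each choice identifies the marginal survival
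curves on $[0,\tau]$.

\section{Discussion and Conclusion} \label{sec:con}

We have shown that the margins and the cross-ratio can be specified separately,
and that together they determine the joint distribution. Cross-ratio regressions
are therefore full statistical models, which can be simulated from and fitted by
likelihood methods.

There are some limits to these results. Assumption A\ref{ass:int} cannot be
dropped, but we have not characterized exactly which functions outside it are
compatible with all margins. Where $\theta<1$ the survival function may reach zero
before its margins do, and values of $\theta$ beyond that curve have no effect.
Our asymptotic theory covers finite-dimensional models. Theorem \ref{thm:smooth}
allows infinite-dimensional baseline hazards, but we have not constructed an
efficient estimator for that case.

Finally, the conditioning in Section \ref{sec:hist} is essential. With three
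uniform failure times, very large constant cross-ratios for $(T_1,T_2)$ and
$(T_1,T_3)$ force both $T_2$ and $T_3$ to be close to $T_1$ with high
probability. They cannot then be independent, so the three unconditional
cross-ratios are not variation independent.

\begin{thebibliography}{99}

\bibitem[Abrams et~al.(2020)]{abrams20}
S.~Abrams, P.~Janssen, J.~Swanepoel and N.~Veraverbeke.
Nonparametric estimation of the cross ratio function.
\emph{Ann. Inst. Statist. Math.}, 72:771--801, 2020.

\bibitem[Bedford and Cooke(2002)]{bedford02}
T.~Bedford and R.~M. Cooke.
Vines---a new graphical model for dependent random variables.
\emph{Ann. Statist.}, 30:1031--1068, 2002.

\bibitem[Clayton(1978)]{clayton78}
D.~G. Clayton.
A model for association in bivariate life tables and its application in
epidemiological studies of familial tendency in chronic disease incidence.
\emph{Biometrika}, 65:141--151, 1978.

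\bibitem[Dabrowska(1988)]{dabrowska88}
D.~M. Dabrowska.
Kaplan--Meier estimate on the plane.
\emph{Ann. Statist.}, 16:1475--1489, 1988.

\bibitem[Douglas et~al.(1990)]{douglas90}
R.~Douglas, S.~E. Fienberg, M.-L.~T. Lee, A.~R. Sampson and L.~R. Whitaker.
Positive dependence concepts for ordinal contingency tables.
In \emph{Topics in Statistical Dependence}, pages 189--202. IMS, 1990.

\bibitem[Evans and Didelez(2024)]{evans24}
R.~J. Evans and V.~Didelez.
Parameterizing and simulating from causal models.
\emph{J. R. Stat. Soc. B}, 86:535--568, 2024. arXiv:2109.03694.

\bibitem[Hu et~al.(2011)]{hu11}
T.~Hu, B.~Nan, X.~Lin and J.~M. Robins.
Time-dependent cross ratio estimation for bivariate failure times.
\emph{Biometrika}, 98:341--354, 2011.

\bibitem[Hu et~al.(2019)]{hu19}
T.~Hu, B.~Nan and X.~Lin.
Proportional cross-ratio model.
\emph{Lifetime Data Anal.}, 25:480--506, 2019.

\bibitem[Kurtz(1973)]{kurtz73}
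T.~G. Kurtz.
Convergence of sequences of semigroups of nonlinear operators with an
application to gas kinetics.
\emph{Trans. Amer. Math. Soc.}, 186:259--272, 1973.

\bibitem[Lehmann and Casella(1998)]{lehmann98}
E.~L. Lehmann and G.~Casella.
\emph{Theory of Point Estimation}. Springer, second edition, 1998.

\bibitem[Nan et~al.(2006)]{nan06}
B.~Nan, X.~Lin, L.~D. Lisabeth and S.~D. Harlow.
Piecewise constant cross-ratio estimation for association of age at a marker
event and age at menopause.
\emph{J. Amer. Statist. Assoc.}, 101:65--77, 2006.

\bibitem[Oakes(1989)]{oakes89}
D.~Oakes.
Bivariate survival models induced by frailties.
\emph{J. Amer. Statist. Assoc.}, 84:487--493, 1989.

\bibitem[Osius(2004)]{osius04}
G.~Osius.
The association between two random elements: a complete characterization and
odds ratio models.
\emph{Metrika}, 60:261--277, 2004.

\bibitem[Prentice and Cai(1992)]{prentice92}
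R.~L. Prentice and J.~Cai.
Covariance and survivor function estimation using censored multivariate failure
time data.
\emph{Biometrika}, 79:495--512, 1992.

\bibitem[Sercik et~al.(2026)]{sercik26}
\"O.~Sercik, S.~Abrams and A.~Verhasselt.
Bernstein-based nonparametric estimation of the cross ratio function under
univariate right censoring.
\emph{Dependence Modeling}, 14:20250023, 2026.

\bibitem[Sklar(1959)]{sklar59}
A.~Sklar.
Fonctions de r\'epartition \`a $n$ dimensions et leurs marges.
\emph{Publ. Inst. Statist. Univ. Paris}, 8:229--231, 1959.

\bibitem[Tartar(1979)]{tartar79}
L.~Tartar.
Compensated compactness and applications to partial differential equations.
In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium}, volume IV,
pages 136--212. Pitman, 1979.

\bibitem[Tsiatis(1975)]{tsiatis75}
A.~Tsiatis.
A nonidentifiability aspect of the problem of competing risks.
\emph{Proc. Natl. Acad. Sci. USA}, 72:20--22, 1975.

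\bibitem[Zheng and Klein(1995)]{zheng95}
M.~Zheng and J.~P. Klein.
Estimates of marginal survival for dependent competing risks based on an assumed
copula.
\emph{Biometrika}, 82:127--138, 1995.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:smooth}} \label{sec:smooth_pf}

\emph{Openness.} Let $\eta \in \Omega$ and $m = S(\tau,\tau)$, and use tildes for
quantities belonging to some $\tilde\eta$ with $\|\tilde\eta-\eta\| \leq 1$. If
$\tilde S(\tau,\tau) \leq m/2$, then $\tilde S(z,z) = m/2$ for some $z \leq \tau$.
On $[0,z]^2$ we have $\tilde\lambda_i \leq 2\tilde f_i/m$, so (\ref{eqn:stab2})
gives
\begin{align*}
\log 2 \leq \log S(z,z) - \log\tilde S(z,z) \leq K'\|\tilde\eta-\eta\|,
\end{align*}
where $K'$ depends only upon $\eta$ and $\tau$. This is impossible if
$\tilde\eta$ is close enough to $\eta$, so $\Omega$ is open.

\medskip

\noindent\emph{Smoothness.} For $\eta \in \Omega$ put $k = e^{\eta_3}-1$, and consider the
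following equations for a pair $u = (u_1,u_2)$ of bounded functions on $R$:
\begin{align}
u_1(s,t) &= \eta_1(s) - \int_0^t (ke^{u_2})(s,y)\,dy, &
u_2(s,t) &= \eta_2(t) - \int_0^s (ke^{u_1})(x,t)\,dx. \label{eqn:u}
\end{align}
The hazards $\lambda_i$ of $P_\eta$ are bounded on $R$. Define $u$ by the right-hand
sides of (\ref{eqn:u}), with $\lambda_i$ in place of $e^{u_i}$. Solving the linear
equation $\partial_t\lambda_1 = -(k\lambda_2)\lambda_1$ from Lemma \ref{lem:haz}
shows that $e^{u_1} = \lambda_1$ for almost every $s$ and all $t$. Likewise
$e^{u_2} = \lambda_2$ for almost every $t$ and all $s$. Hence $u$ satisfies
(\ref{eqn:u}) everywhere, and we take $e^{u_i}$ as our version of $\lambda_i$.

The weighted norm $\sup e^{-L(s+t)}|w(s,t)|$ is equivalent to the supremum norm
on $R$, and under it each of the two integration operators in (\ref{eqn:u}) has
norm at most $1/L$. Taking $L$ large has two consequences. First, (\ref{eqn:u})
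has only one bounded solution, because the exponential is Lipschitz on bounded
sets. Second, if we write (\ref{eqn:u}) as $u - \Phi(\eta,u) = 0$, then
$D_u\Phi$ has weighted norm less than one, so $I - D_u\Phi$ is invertible. The map
$\Phi$ is built from products, exponentials and bounded linear maps, and so is
smooth. The implicit function theorem therefore gives a smooth local solution,
which by uniqueness is the one just defined. By (\ref{eqn:logS}), $\log S$ is
also a smooth function of $\eta$, and hence so is (\ref{eqn:lik}).

\medskip

\noindent\emph{Regularity.} On $R$, the functions $S$, $a = Se^{u_1}$, $b = Se^{u_2}$ and
$f = \theta ab/S$ are smooth in $\eta$, and are bounded above and away from zero.
Use dots for their derivatives in the direction $v$. Below, $K_1,K_2,K_3$ are
constants that do not depend upon $v$. Restricting the expectation to the event
$C = (\tau,\tau)$, and considering the four values of $\delta$, we obtain
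\begin{align*}
\rho^2 := \iint_R \dot f^2 + \int_0^\tau \dot a(s,\tau)^2\,ds + \int_0^\tau \dot b(\tau,t)^2\,dt + \dot S(\tau,\tau)^2
\leq K_1 \, \E_\eta\left[(D\ell_\eta\,v)^2\right].
\end{align*}
Now differentiate the linear identities
\begin{align*}
a(s,t) &= a(s,\tau) + \int_t^\tau f(s,y)\,dy, \qquad\quad b(s,t) = b(\tau,t) + \int_s^\tau f(x,t)\,dx,\\
S(s,t) &= S(\tau,\tau) + \int_t^\tau b(\tau,y)\,dy + \int_s^\tau a(x,t)\,dx.
\end{align*}
By the Cauchy--Schwarz inequality, each of $\|\dot a(\cdot,t)\|_{L^2}$,
$\|\dot b(s,\cdot)\|_{L^2}$ and $|\dot S(s,t)|$ is at most $K_2\rho$, for all
$s,t \leq \tau$. Finally,
\begin{align*}
v_1 &= \left(\frac{\dot a}{a} - \frac{\dot S}{S}\right)(\cdot,0), &
v_2 &= \left(\frac{\dot b}{b} - \frac{\dot S}{S}\right)(0,\cdot), &
v_3 &= \frac{\dot f}{f} + \frac{\dot S}{S} - \frac{\dot a}{a} - \frac{\dot b}{b}.
\end{align*}
So $\|v\|_2 \leq K_3\rho$, as required. \qed

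\section{Proof of Theorem \ref{thm:comp}} \label{sec:comp_pf}

Put $k = \theta-1$, and let
\begin{align*}
\kappa &= \sup|k|, & \Lambda &= \int_0^\tau (c_1+c_2), & N &= e^{\kappa\Lambda}\sup\max(c_1,c_2).
\end{align*}
With $\chi(x) = \min\{\max(x,0),N\}$ and $g = k\,\chi(\lambda_1)\chi(\lambda_2)$,
consider the equations
\begin{align}
\lambda_1(s,t) &= c_1(s) - \int_s^t g(s,y)\,dy, &
\lambda_2(s,t) &= c_2(t) - \int_t^s g(x,t)\,dx \label{eqn:diag}
\end{align}
on $R$, where the integrals are oriented. Since $g$ is a bounded Lipschitz
function of $(\lambda_1,\lambda_2)$, the right-hand sides define a contraction in
the norm $\sup e^{-L|s-t|}|w(s,t)|$ when $L$ is large. So there is a unique
bounded solution.

We next show that $\chi$ has no effect on this solution. The function
$\lambda_1(s,\cdot)$ is absolutely continuous and is nonnegative at $t=s$, and its
derivative vanishes wherever it is negative. Hence $\lambda_1 \geq 0$, and
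similarly $\lambda_2 \geq 0$. Define
\begin{align}
H(s,t) = \int_0^s \lambda_1(x,0)\,dx + \int_0^t \lambda_2(0,y)\,dy - \int_0^s\!\!\int_0^t g(x,y)\,dy\,dx. \label{eqn:H}
\end{align}
By (\ref{eqn:diag}), $H$ is absolutely continuous in each argument, with
derivatives $\lambda_1$ and $\lambda_2$; it is therefore nonnegative and
nondecreasing. At $s=t=\tau$, the first term in (\ref{eqn:H}) is $\int c_1$ plus
the integral of $g$ below the diagonal, and the second is $\int c_2$ plus the
integral of $g$ above it. Thus $H(\tau,\tau) = \Lambda$, and
\begin{align*}
\int_0^\tau \lambda_2(s,y)\,dy = H(s,\tau) - H(s,0) \leq \Lambda.
\end{align*}
Since $|\partial_t\lambda_1| \leq \kappa\lambda_2\lambda_1$, Gronwall's inequality gives
$\lambda_1 \leq N$, and by symmetry $\lambda_2 \leq N$. Hence
$g = k\lambda_1\lambda_2$.

On $R$ set $S = e^{-H}$, $a = \lambda_1 S$, $b = \lambda_2 S$ and
$f = \theta\lambda_1\lambda_2 S$. Then $\partial_s S = -a$, $\partial_t S = -b$ and
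$\partial_t a = \partial_s b = -f$. Extend $f$ to the quadrant by
\begin{align*}
f(s,t) = \begin{cases}
a(s,\tau)\,e^{\tau-t} & \text{if } s \leq \tau < t,\\
b(\tau,t)\,e^{\tau-s} & \text{if } t \leq \tau < s,\\
S(\tau,\tau)\,e^{2\tau-s-t} & \text{if } s,t>\tau.
\end{cases}
\end{align*}
For $(s,t) \in R$, integration gives $\int_t^\infty f(s,y)\,dy = a(s,t)$ and
$\int_s^\infty f(x,t)\,dx = b(s,t)$, and shows that the mass of
$(s,\infty)\times(t,\infty)$ is $S(s,t)$. As $S(0,0)=1$, the function $f$ is a
probability density, and it has the required properties.

For uniqueness, take any distribution with these properties. By Lemma
\ref{lem:haz}, its hazards satisfy (\ref{eqn:diag}) with $g = k\lambda_1\lambda_2$,
on almost every vertical and horizontal line respectively. By (\ref{eqn:haz}) and
(\ref{eqn:logS}), the function $-\log S$ is given by (\ref{eqn:H}). The argument
above then shows that $\lambda_1,\lambda_2 \leq N$ almost everywhere, so we may
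insert $\chi$. The contraction estimate also holds with essential suprema, so
these hazards equal the ones we constructed almost everywhere. This determines
$g$ almost everywhere, and then $S$ on $R$ through (\ref{eqn:diag}) and
(\ref{eqn:H}). \qed

\end{document}
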